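\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bma}{{\bm{a}}}
\newcommand{\bmc}{{\bm{c}}}
\newcommand{\bme}{{\bm{e}}}
\newcommand{\bmo}{{\bm{0}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\divi}{div}
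\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Demazure construction]{Demazure construction \\ without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\bZ^n$-graded domains $A$, with $A_\bmo$ a field, are multi-section rings $R(X;D_1,\ldots,D_n)$ of $\bQ$-divisors on a normal projective variety. They are the Krull domains that have finite dimensional homogeneous components, lie in a finitely generated domain, and satisfy the dimension formula at homogeneous primes of height one. None of these conditions can be omitted. The divisors can always be chosen to be Cartier.

When the degrees of $A$ generate $\bZ^n$, we find all possible function fields of $X$. The least dimension of $X$ is $\trdeg A-n+\epsilon(A)$, where $\epsilon(A)\in\{0,1,2\}$ is read off from the height one primes.
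\end{abstract}

\maketitle

\section{Introduction}

The classical Demazure construction \cite{D}, \cite{W} recovers a Noetherian normal positively graded domain over a field from one ample $\bQ$-divisor on its Proj. Several $\bQ$-divisors $D_1,\ldots,D_n$ on a normal projective variety $X$ define the {\em multi-section ring}
\[
R(X;D_1,\ldots,D_n)=\bigoplus_{\bma\in\bZ^n}H^0(X,\oo_X(D_\bma))\,t^\bma,
\qquad D_\bma=\sum_i a_iD_i .
\]
Such a ring is a Krull domain (\cite{EKW}, \cite[Theorem~7.1]{AEK}). It may fail to be Noetherian, already for one divisor on a surface \cite{Z2}, and Cox rings supply many more examples. It is natural to ask which graded rings arise in this way.

Arai, Echizenya and Kurano \cite[Theorems~8.6 and 8.9]{AEK} answered this for $\bQ$-Cartier divisors having an ample linear combination, and also described the truncations of these rings to rational polyhedral cones. Their criteria require a chamber $\sigma$ such that the subring $A_\sigma$ is Noetherian. For $n=1$, they therefore cover only Noetherian rings. By another argument \cite[Remark~8.12]{AEK}, they realize a Noetherian normal domain $A$, whose degrees generate $\bZ^n$ and whose part of degree $\bmo$ is a field, on a variety of dimension $\dim A+n+1$.

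The purpose of this paper is to answer the question in general. Let $A$ be a $\bZ^n$-graded domain such that $A_\bmo=k$ is a field. We call $A$ {\em admissible} if
\begin{itemize}
\item[(a)] $A$ is a Krull domain,
\item[(b)] $\dim_kA_\bma<\infty$ for every $\bma\in\bZ^n$,
\item[(c)] $A$ is a subalgebra of a finitely generated $k$-domain, and
\item[(d)] $\trdeg_kA/P=\trdeg_kA-1$ for every homogeneous prime ideal $P$ of height one.
\end{itemize}
We prove that {\em $A$ is a multi-section ring if and only if it is admissible} (Theorem~\ref{main}). The field $k$ is arbitrary. If the degrees of $A$ generate $\bZ^n$, we also determine the function fields of all varieties $X$ that realize $A$ (Theorem~\ref{fields}). The least dimension of $X$ is
\[
\trdeg_kA-n+\epsilon(A),\qquad \epsilon(A)\in\{0,1,2\},
\]
with $\epsilon(A)$ as in Definition~\ref{eps}. In dimension $\trdeg_kA-n+2$, one can even take the $D_i$ to be Cartier divisors. In characteristic zero $X$ can then be taken smooth. In positive characteristic we obtain only a normal $X$.

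Altmann and Hausen \cite{AH} describe finitely generated normal multigraded domains by polyhedral divisors, which depend piecewise linearly on the degree. Bechtold \cite{Be} characterizes Cox rings of Krull schemes, which need not be complete or of finite type. Conditions (c) and (d) belong to the circle of ideas around Hilbert's 14th problem; see Zariski \cite{Z1}, Eakin \cite{Ea} and Winkelmann \cite{Wi}. Chen and Ikoma \cite{CI} show that a graded linear series contained in a finitely generated one is contained in a finitely generated one with the same function field.

Conditions (a), (c) and (d) lead to divisors on an open subset of a projective variety. The main difficulty is to extend these divisors over the boundary, linearly in $\bma$, without losing sections. For the multiples of one big divisor, Di Cerbo \cite{DC} showed that finite dimensionality forces linear growth of the poles, using theorems of Nakayama \cite{Nak} and Cascini--Hacon--Musta\c{t}\u{a}--Schwede \cite{CHMS}. We need a bound by a single rational linear form, valid in all degrees at once, even when the closure of the cone of degrees contains a line.

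In Section~2, we describe graded Krull domains by valuations and check that multi-section rings are admissible.

In Section~3, we prove the required linear bound (Theorem~\ref{boundary} and Corollary~\ref{bound}).

In Section~4, we replace $\bQ$-divisors by Cartier divisors at the cost of one more dimension (Theorem~\ref{cartier}).

In Section~5, we characterize the case where a given $D_\bmc$ is ample. This removes the Noetherian chamber and the $\bQ$-Cartier condition from \cite[Theorem~8.6]{AEK}.

In Section~6, we prove the main theorems and show by examples that (a)--(d) are independent.

\section{Notation and basic properties}

We fix a field $k$. Varieties are integral and defined over $k$, and valuations are trivial on $k$. A {\em graded domain} is a $\bZ^n$-graded domain $A$ with $A_\bmo=k$. For a multi-section ring, this amounts to taking $H^0(X,\oo_X)$ as the ground field. We write $Q(A)$ for the field of fractions, $A_{(0)}$ for the localization at all non-zero homogeneous elements, and $C(A)\subset\bR^n$ for the cone spanned by their degrees. The unit vectors of $\bZ^n$ are $\bme_1,\ldots,\bme_n$. A {\em linear form} is a homomorphism $\bZ^n\to\bQ$. ``Almost all'' means all but finitely many.

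Let $X$ be a normal variety. For an open subset $U$, let $H_1(U)$ be the set of prime divisors of $X$ that meet $U$. For a $\bQ$-divisor $D$, put
\[
H^0(U,D)=\{f\in k(X)\mid \ord_Ff+\coef_FD\ge0 \text{ for all } F\in H_1(U)\}.
\]
On a point, the only divisor is $0$, and we regard it as ample.

A {\em model} of a finitely generated field $L$ over $k$ is a normal projective variety with function field $L$. A valuation of $L$ is {\em divisorial} if its residue field has transcendence degree $\trdeg_kL-1$. We use the following standard facts (cf.\ \cite[Chapter~VI]{ZS}). Given a model and finitely many divisorial valuations, there is a model dominating it on which each of them is a multiple of some $\ord_F$. The same then holds on every model dominating the new one. The restriction of a divisorial valuation to an intermediate field is trivial or divisorial. Its extensions to a finite extension field are divisorial.

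\begin{Remark}\label{generic}
Let $X\to Y$ be a surjective morphism of normal projective varieties such that $k(Y)$ is algebraically closed in $k(X)$. If $g\in k(X)$ has no pole along the prime divisors dominating $Y$, then $g\in k(Y)$. Indeed, $g$ is regular on the generic fibre, which is normal and projective over $k(Y)$.
\end{Remark}

\begin{Lemma}\label{krull}
Let $M\subset M'$ be finitely generated fields over $k$. Let $\{V_\lambda\}$ be a family of discrete valuation rings of $M'$ such that each non-zero element of $M'$ is a unit in almost all of them. Then $A=M\cap\bigcap_\lambda V_\lambda$ is a Krull domain. For each height one prime $P$, there is a $\lambda$ with $A_P=V_\lambda\cap Q(A)$. If this $V_\lambda$ is divisorial, then $\trdeg_kA/P=\trdeg_kA-1$.
\end{Lemma}

\begin{proof}
Apply \cite[Theorem~12.3]{Mat} to the rings $V_\lambda\cap Q(A)$. For the last assertion, note that $Q(A/P)$ is the residue field of $A_P$.
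\end{proof}

Let $R=R(X;D_1,\ldots,D_n)$ and $L=k(X)$. For $F\in H_1(X)$, define a linear form $\ell_F$ and a valuation $u_F$ of $L(t)=L(t_1,\ldots,t_n)$ by
\[
\ell_F(\bma)=\coef_FD_\bma,\qquad
u_F\Bigl(\sum f_\bma t^\bma\Bigr)=\min_\bma\bigl(\ord_Ff_\bma+\ell_F(\bma)\bigr).
\]
Its residue field has transcendence degree $n$ over $k(F)$, so $u_F$ is divisorial. Let $V_F$ be its valuation ring. The following is essentially contained in \cite[Theorem~7.1]{AEK}.

\begin{Proposition}\label{necessary}
The ring $R$ is admissible. For each homogeneous prime $P$ of height one, $R_P=V_F\cap Q(R)$ for some $F\in H_1(X)$.
\end{Proposition}

\begin{proof}
We have $R=L[t^{\pm1}]\cap\bigcap_FV_F$. The ring $L[t^{\pm1}]$ is the intersection of its localizations at height one primes, and non-zero homogeneous elements are units in all of these. So Lemma~\ref{krull} gives (a), (d) and the last assertion. Condition (b) holds since $X$ is projective. If $\Spec B\subset X$ is a non-empty open set disjoint from the supports of the $D_i$, then $R\subset B[t^{\pm1}]$. This gives (c).
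\end{proof}

We call a graded domain $A$ {\em full} if the degrees of its non-zero homogeneous elements generate $\bZ^n$. In this case we put $K=(A_{(0)})_\bmo$ and fix non-zero elements $t_i\in(A_{(0)})_{\bme_i}$, so that $A_{(0)}=K[t^{\pm1}]$. An isomorphism of $A$ with a multi-section ring on $X$ embeds $K$ in $k(X)$. After adding principal divisors to the $D_i$, it becomes an equality $A=R(X;D_1,\ldots,D_n)$ inside $k(X)[t^{\pm1}]$.

Let $A$ be a full graded Krull domain, and let $\cP$ be the set of its homogeneous primes of height one. For $P\in\cP$, write the normalized valuation $v_P$ of $A_P$ on homogeneous elements as
\[
v_P(ft^\bma)=e_P\bigl(w_P(f)+\ell_P(\bma)\bigr)\qquad(f\in K),
\]
where $\ell_P$ is a linear form. Either $w_P$ is a normalized discrete valuation of $K$ and $e_P$ is a positive integer, or $w_P$ is trivial and $e_P=1$. We call $P$ {\em vertical} in the first case and {\em horizontal} in the second. A height one prime containing a non-zero homogeneous element is homogeneous. Hence
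\begin{equation}\label{pieces}
A_\bma=\{f\in K\mid w_P(f)+\ell_P(\bma)\ge0\text{ for all }P\in\cP\}\,t^\bma .
\end{equation}
The pair $(w_P,\ell_P)$ determines $P$. We have $\ell_P=0$ for almost all $P$, and $\ell_P\ne0$ for horizontal $P$. Consequently, only finitely many $P$ are horizontal, and only finitely many $P$ share $w_P$ with another prime.

\begin{Definition}\label{eps}
Put $\epsilon(A)=2$ if some $P\in\cP$ is horizontal. If none is, put $\epsilon(A)=0$ when the map $P\mapsto w_P$ is injective, and $\epsilon(A)=1$ when it is not.
\end{Definition}

Part (1) of the next lemma is a graded form of a known property of subalgebras of finitely generated domains (cf.\ \cite{On}).

\begin{Lemma}\label{model}
Let $A$ be a full admissible graded domain.
\begin{enumerate}
\item There are a non-zero homogeneous element $y\in A$ and a finitely generated normal domain $B$ with $Q(B)=K$ such that $A[y^{-1}]=B[t^{\pm1}]$.
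\item There is a model $Y$ of $K$ with the following properties. For each vertical $P$, we have $w_P=\ord_{F_P}$ for some $F_P\in H_1(Y)$, and almost all prime divisors of $Y$ are of the form $F_P$. Every model dominating $Y$ has the same properties.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A''\supset A$ be a finitely generated domain. Its subfields of fractions $Q(A)$ and $K$ are finitely generated, so there is a finitely generated graded subalgebra $A'\subset A$ with $Q(A')=Q(A)$. By generic freeness, $A''[g^{-1}]$ is faithfully flat over $A'[g^{-1}]$ for some $0\ne g\in A'$. Thus
\[
A\subset A''[g^{-1}]\cap Q(A')=A'[g^{-1}].
\]
Let $y$ be the leading homogeneous component of $g$ in the lexicographic order. For homogeneous $x\in A$, the ideal $\{z\in A'\mid zx\in A'\}$ is homogeneous and contains a power of $g$, hence a power of $y$. So $A[y^{-1}]=A'[y^{-1}]$. After multiplying $y$ by further homogeneous elements of $A$, this ring contains all $t_i^{\pm1}$ and is still finitely generated. This proves (1).

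The valuations $w_P$ with $y\notin P$ are exactly those of the height one primes of $B$. Only finitely many $P$ contain $y$. By (d), each $v_P$ is divisorial, and hence so is $w_P$ for vertical $P$. Take for $Y$ a model that dominates a projective closure of $\Spec B$ and realizes $w_P$ for the vertical $P$ containing $y$.
\end{proof}

\section{Open subsets with finite dimensional spaces of sections}

Let $Y$ be a normal projective variety. We call a non-empty open subset $U$ {\em $H^0$-finite} if $\dim_kH^0(U,D)<\infty$ for every Weil divisor $D$ on $Y$. This section is devoted to the following theorem.

\begin{Theorem}\label{boundary}
Let $U\subset Y$ be $H^0$-finite, and let $F$ be a prime divisor disjoint from $U$. Then there are rational numbers $\gamma_C\ge0$, for $C\in H_1(U)$, such that
\[
\ord_Ff=\sum_{C\in H_1(U)}\gamma_C\ord_Cf\qquad\text{for all }f\in k(Y)^\times .
\]
\end{Theorem}

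We need two lemmas. The first is a variant of the uniform global generation theorems for multiplier ideals and test ideals (cf.\ \cite[Section~9.4]{La}, \cite[Theorem~4.1]{Mu}).

\begin{Lemma}\label{nofixed}
Let $Y$ be a smooth projective variety of dimension $d$ over an algebraically closed field. Let $H$ be very ample, and let $G$ be a $\bQ$-divisor such that $H-G$ is ample. Then, for every prime divisor $F$, the sheaf $\omega_Y((d+1)H-\lfloor G\rfloor)$ has a global section that does not vanish along $F$.
\end{Lemma}

\begin{proof}
Put $M=(d+1)H-\lfloor G\rfloor$. We construct a coherent sheaf $\cF$ with $H^i(Y,\cF(-iH))=0$ for $1\le i\le d$, and a map $\cF\to\omega_Y(M)$ that is surjective at a general point of $F$. This suffices, since $\cF$ is globally generated by Castelnuovo--Mumford regularity. Note that $G_i=(d+1-i)H-G$ is ample for $i\le d$.

In characteristic zero, take $\cF=\omega_Y(M)\otimes\mathcal{J}(G-\lfloor G\rfloor)$. The vanishing is Nadel's theorem \cite[Theorem~9.4.8]{La}. The multiplier ideal is trivial in codimension one, because the coefficients of $G-\lfloor G\rfloor$ are less than $1$.

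In characteristic $p$, let $\Phi$ be the $e$-th iterate of the absolute Frobenius and put $q=p^e$. Take
\[
\cF=\Phi_*\,\omega_Y\bigl(q(d+1)H-\lfloor qG\rfloor\bigr)=\Phi_*\,\omega_Y(qM-\Delta),
\qquad \Delta=\lfloor qG\rfloor-q\lfloor G\rfloor .
\]
Then $H^i(Y,\cF(-iH))=H^i(Y,\omega_Y(\lceil qG_i\rceil))$. This vanishes for $1\le i\le d$ and $e\gg0$ by Serre's theorem, since $\lceil qG_i\rceil$ is a large multiple of a fixed ample divisor plus one of finitely many divisors. The coefficients of $\Delta$ lie between $0$ and $q-1$, so the trace $\Phi_*\omega_Y\to\omega_Y$ induces a map $\cF\to\omega_Y(M)$. At a general point of $F$, choose local coordinates with $F=\{x_1=0\}$. The form $(x_1\cdots x_d)^{q-1}dx_1\wedge\cdots\wedge dx_d$ lies in $\omega_Y(-\Delta)$ there, and its trace is $dx_1\wedge\cdots\wedge dx_d$. So the map is surjective at that point.
\end{proof}

\begin{Lemma}\label{ascend}
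Let $\pi:Y'\to Y$ be a surjective, generically finite morphism of normal projective varieties. If $U\subset Y$ is $H^0$-finite, then so is $\pi^{-1}(U)$.
\end{Lemma}

\begin{proof}
For a Weil divisor $D'$ on $Y'$, the sheaf $\pi_*\oo_{Y'}(D')$ is coherent and torsion free. It therefore embeds in $\oo_Y(D)^{\oplus N}$ for some $D$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
We first reduce to the smooth case. By \cite[Theorem~4.1 and Remark~4.2]{dJ}, there is a surjective, generically finite morphism $\pi:Y'\to Y$ such that $Y'$ is projective, smooth and geometrically irreducible over a finite extension $k'$ of $k$. After removing a closed subset of codimension at least two from $U$, we may assume that $\pi$ is finite over $U$. Let $\overline U$ be the preimage of $U$ in $\overline Y=Y'\otimes_{k'}\overline k$. Every divisor on $\overline Y$ is bounded above by one defined over $k'$. So $\overline U$ is $H^0$-finite over $\overline k$, by Lemma~\ref{ascend} and flat base change.

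The valuation of each member of $H_1(\overline U)$ restricts to a positive integer multiple of $\ord_C$ for some $C\in H_1(U)$, and each $C$ occurs finitely often. The assertion for a prime divisor of $\overline Y$ over $F$ thus implies the assertion for $F$. Hence we may assume that $k$ is algebraically closed and $Y$ is smooth.

Let $F_1=F,F_2,\ldots,F_s$ be the prime divisors disjoint from $U$. Put $d=\dim Y$, and fix a very ample divisor $H$ and a canonical divisor $K_Y$. Let $N^1$ be the finite dimensional real vector space of numerical classes of divisors. Choose a norm on it such that $H-\alpha$ is ample whenever $\|\alpha\|\le1$. Let $\mathcal{G}$ be the set of $\bQ$-divisors whose restriction to $U$ is effective.

\begin{Claim}\label{normbound}
There is $b\ge0$ such that $\coef_{F_j}G\ge-b\|G\|$ for all $G\in\mathcal{G}$ and all $j$.
\end{Claim}

Put $D=K_Y+(d+1)H$. Since $H^0(U,D)$ is finite dimensional, there is $b\ge0$ with $\ord_{F_j}f+\coef_{F_j}D\ge-b$ for all its elements $f$ and all $j$. Let $G\in\mathcal{G}$ satisfy $\|G\|\le1$. By Lemma~\ref{nofixed}, there is $f\ne0$ with $\divi f+D\ge\lfloor G\rfloor$ and with equal coefficients at $F_j$. Then $f\in H^0(U,D)$, so $\coef_{F_j}G\ge-b$. For arbitrary $G$, apply this to $G/\rho$ for rational $\rho>\|G\|$. The claim follows.

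\smallskip

The closure of $\{([G],\coef_{F_j}G)\mid G\in\mathcal{G}\}$ in $N^1\times\bR$ is a convex cone. By the claim, it does not contain $(0,-1)$. Separating this point from the cone, we obtain a linear map $\lambda_j:N^1\to\bR$ with
\[
\lambda_j(G)+\coef_{F_j}G\ge0\qquad(G\in\mathcal{G}).
\]
Since $\pm F_i\in\mathcal{G}$, we have $\lambda_j(F_i)=-\delta_{ij}$. Also $\lambda_j(C)\ge0$ for $C\in H_1(U)$.

It remains to achieve rationality. Put $\deg\alpha=\alpha\cdot H^{d-1}$ and
\[
\lambda=\lambda_1+\deg+\sum_j(\deg F_j)\lambda_j .
\]
Then $\lambda(F_i)=-\delta_{i1}$, and $\lambda(C)\ge\deg C$ for $C\in H_1(U)$. A non-zero pseudo-effective class has positive degree (see \cite[Section~2]{CHMS} for a proof in any characteristic). By compactness, there is $\beta>0$ with $\deg C\ge\beta\|C\|$ for all prime divisors $C$. The linear maps $\gamma:N^1\to\bR$ with $\gamma(F_i)=-\delta_{i1}$ form a non-empty affine space defined over $\bQ$. Choose a rational point $\gamma$ of it within distance $\beta$ of $\lambda$ in the dual norm. Then $\gamma_C=\gamma(C)$ is a non-negative rational number for $C\in H_1(U)$. The required formula is $\gamma(\divi f)=0$.
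\end{proof}

\begin{Corollary}\label{bound}
Let $A$ be a full admissible graded domain, and let $w$ be a divisorial valuation of $K$. Then there is a linear form $\ell$ such that $w(f)+\ell(\bma)\ge0$ whenever $ft^\bma\in A$.
\end{Corollary}

\begin{proof}
We may assume that $w=\ord_F$, where $F$ is a prime divisor on a model $Y$ as in Lemma~\ref{model}. If $F=F_P$, take $\ell=\ell_P$. Otherwise, let $U$ be the complement of the finitely many prime divisors that are not of the form $F_P$.

Let $D$ be a Weil divisor on $Y$. A suitable product of homogeneous elements of the finitely many $P$ with $\coef_{F_P}D>0$ gives a homogeneous $x\ne0$ in $A$ such that $v_P(x)\ge e_P\coef_{F_P}D$ for all vertical $P$. By \eqref{pieces}, multiplication by $x$ embeds $H^0(U,D)$ in $A_{\deg x}$. So $U$ is $H^0$-finite by (b).

Take $\gamma_C$ as in Theorem~\ref{boundary}, and choose a prime $P(C)$ with $F_{P(C)}=C$ for each $C\in H_1(U)$. The sum $\ell=\sum_C\gamma_C\ell_{P(C)}$ is finite. For $0\ne ft^\bma\in A$, we get
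\[
w(f)+\ell(\bma)=\sum_C\gamma_C\bigl(w_{P(C)}(f)+\ell_{P(C)}(\bma)\bigr)\ge0 . \qedhere
\]
\end{proof}

\section{Multi-section rings defined by Cartier divisors}

Our goal here is the following theorem. The second half of its proof adapts the covering trick of Bloch and Gieseker \cite{BG}. We use an extra variable to keep the function field algebraically closed in its extension, so that no new sections appear.

\begin{Theorem}\label{cartier}
Let $D_1,\ldots,D_n$ be $\bQ$-divisors on a normal projective variety $X$. There are a normal projective variety $X'$ of dimension $\dim X+1$, a surjective morphism $X'\to X$, and Cartier divisors $D'_1,\ldots,D'_n$ on $X'$ such that
\[
H^0(X',D'_\bma)=H^0(X,D_\bma)\qquad\text{for all }\bma\in\bZ^n .
\]
In characteristic zero, $X'$ can be chosen to be smooth.
\end{Theorem}

\begin{proof}
First, we make the divisors $\bQ$-Cartier on a birational model. By \cite[Theorem~4.1]{dJ}, there is a surjective, generically finite morphism $\pi:\widetilde X\to X$ with $\widetilde X$ regular and projective. It is finite over an open set $U$ whose complement has codimension at least two. By Lemma~\ref{ascend}, $\widetilde U=\pi^{-1}(U)$ is $H^0$-finite. Let $\widetilde D_i$ be the pull-back of $D_i$ to $\widetilde U$. Extend it to $\widetilde X$ by giving each prime divisor $F$ disjoint from $\widetilde U$ the coefficient $\sum_C\gamma_C\coef_C\widetilde D_i$, where the $\gamma_C$ are those of Theorem~\ref{boundary} for $F$. Then
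\begin{equation}\label{incl}
H^0(X,D_\bma)\subset H^0(\widetilde X,\widetilde D_\bma).
\end{equation}

By flattening \cite[I, Th\'eor\`eme~5.2.2]{RG}, there is a blow-up of $X$ over which the strict transform of $\widetilde X$ is flat, hence finite. Normalizing both, we obtain a finite surjective morphism $\nu:X_2\to X_1$ of normal projective varieties, with birational morphisms $X_1\to X$ and $\rho:X_2\to\widetilde X$. Put
\[
G_i=(\deg\nu)^{-1}\nu_*\rho^*\widetilde D_i .
\]
Taking norms of local equations shows that $G_i$ is $\bQ$-Cartier. Its push-forward to $X$ is $D_i$, so $H^0(X_1,G_\bma)\subset H^0(X,D_\bma)$. The opposite inclusion follows from \eqref{incl}. Thus we may assume that the $D_i$ are $\bQ$-Cartier.

Put $L=k(X)$. Write each $D_i$ as a difference of two effective $\bQ$-Cartier divisors, and choose $N>0$ such that $NG$ is Cartier for each of these $2n$ divisors $G$. In characteristic $p>0$, we require $p\mid N$ and put $\theta=1$. In characteristic zero, we put $\theta=0$. Choose a list $g_1,\ldots,g_r\in L^\times$ that contains a local equation of each $NG$ at each point, and in which every member occurs at least twice. Choose $\phi_1,\ldots,\phi_r\in k(s)$, each a quotient of two monic separable polynomials of the same positive degree, with all $2r$ polynomials pairwise coprime. At each point of $\bP^1$, at most one $\phi_j$ is not a unit. Let $L'=L(s,z_1,\ldots,z_r)$, where
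\begin{equation}\label{cover}
z_j^N+\theta g_jz_j=g_j\phi_j .
\end{equation}

Let $\Omega$ be an algebraic closure of $L$. The extension $\Omega(s,z_j)/\Omega(s)$ is unramified wherever $\phi_j$ is a unit, because the discriminant of \eqref{cover} is a unit there. So a pole of $\phi_j$ is unramified in $\Omega(s,z_1,\ldots,z_{j-1})$. This pole is simple, and \eqref{cover} forces $z_j$ to have value $-1/N$ above it. By induction, $\Omega(s,z_1,\ldots,z_r)$ has the maximal possible degree $N^r$ over $\Omega(s)$. It follows that $L$ is algebraically closed in $L'$.

Let $X'$ be the normalization of $X\times\bP^1$ in $L'$, and let $\psi:X'\to X$ be the projection. We check that each $\psi^*G$ is Cartier at each $x\in X'$. There is a $j$ such that $g_j$ is a local equation of $NG$ at $\psi(x)$ and $\phi_j$ is a unit at $x$. If $g_j$ is a unit at $x$, then $\psi^*G=0$ near $x$. Otherwise $z_j$ lies in $\oo_{X',x}$ by normality, and the equation $z_j^N=g_j(\phi_j-\theta z_j)$ puts it in the maximal ideal. Then $\phi_j-\theta z_j$ is a unit, and $\psi^*G=\divi z_j$ near $x$.

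Thus $D_i'=\psi^*D_i$ is Cartier. By Remark~\ref{generic}, $H^0(X',D'_\bma)\subset L$. For $f\in L^\times$, the divisor $\psi^*(\divi f+D_\bma)$ is effective if and only if $\divi f+D_\bma$ is. This proves the equality of sections. In characteristic zero, replace $X'$ by a resolution of singularities and pull back the $D'_i$.
\end{proof}

\section{When is $D_\bmc$ ample?}

In this section we characterize the presentations in which one prescribed divisor is ample.

\begin{Theorem}\label{ample}
Let $A$ be a full graded domain, and let $\bmo\ne\bmc\in\bZ^n$. Put $S=\bigoplus_{m\ge0}A_{m\bmc}$. The following are equivalent:
\begin{itemize}
\item[(I)] $A$ is a Krull domain, $S$ is Noetherian, and $\bmc$ lies in the interior of $C(A/P)$ for every homogeneous prime $P$ of height at most one.
\item[(II)] $A\simeq R(X;D_1,\ldots,D_n)$ for $\bQ$-divisors $D_i$ on a normal projective variety $X$ such that some positive multiple of $D_\bmc$ is an ample Cartier divisor.
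\end{itemize}
\end{Theorem}

\begin{proof}
Assume (II). Then $A$ is a Krull domain, and $S$ is Noetherian by ampleness. Choose $N>0$ such that all $ND_i$ are integral. For $m$ sufficiently large and divisible, the sheaves $\oo_X(mD_\bmc\pm ND_i)$ are globally generated. Hence, for each $F\in H_1(X)$, there are elements of degrees $m\bmc\pm N\bme_i$ on which $u_F$ vanishes. By Proposition~\ref{necessary}, these degrees lie in $C(A/P)$ for each $P$ as in (I). So $\bmc$ is an interior point.

Assume (I), and put $X=\Proj S$. For a non-zero homogeneous $y\in S$ of positive degree, the coordinate ring of $D_+(y)$ is
\begin{equation}\label{chart}
(A[y^{-1}])_\bmo=\{f\in K\mid w_P(f)\ge0\text{ for all }P\in\cP\text{ with }y\notin P\}.
\end{equation}
In particular, $X$ is normal.

Let $P\in\cP\cup\{0\}$, and let $x\notin P$ be homogeneous. For $m\gg0$, the vector $m\bmc-\deg x$ lies in $C(A/P)$. So a positive multiple of it is the degree of an element outside $P$. Therefore $x$ divides a homogeneous element of $S\setminus P$ of positive degree. It follows that $P\cap S$ is a point of $X$ with local ring $K\cap A_P$. For $P=0$, this says that $k(X)=K$. A prime $P\in\cP$ is vertical, since otherwise $\ell_P$ would vanish on $C(A/P)$. So $P\cap S$ is the generic point of a prime divisor $F_P$ with $\ord_{F_P}=w_P$.

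By \eqref{chart} and Lemma~\ref{krull}, every prime divisor of $X$ is of this form. Suppose $F_P=F_{P'}$. The form $\ell_P-\ell_{P'}$ is non-positive on $C(A/P)$ and non-negative on $C(A/P')$. These cones have a common interior point, so the form is zero and $P=P'$. Thus $D_\bma=\sum_P\ell_P(\bma)F_P$ satisfies $A=R(X;D_1,\ldots,D_n)$ by \eqref{pieces}.

Finally, choose $m>0$ such that $\bigoplus_{j\ge0}A_{jm\bmc}$ is generated by $A_{m\bmc}$. For $0\ne y=ft^{m\bmc}\in A$, the divisor $\divi f+mD_\bmc=\sum_P(v_P(y)/e_P)F_P$ is zero on $D_+(y)$. So $mD_\bmc$ is Cartier, and $\oo_X(mD_\bmc)$ is the very ample sheaf defined by this Veronese subring.
\end{proof}

\begin{Remark}
Let $\sigma$ be a chamber as in \cite[Theorem~8.6 (I)]{AEK}. No $P\in\cP$ contains its ray ideal, so $C(A/P)$ contains the rational interior points of $\sigma$. Hence every non-zero lattice point in the interior of $\sigma$ satisfies (I) above.

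Theorem~\ref{ample} covers more rings. Let $X$ be a normal projective surface with an ample Cartier divisor $D_1$ and a Weil divisor $D_2$ that is not $\bQ$-Cartier, and put $A=R(X;D_1,D_2)$. In any presentation of $A$ with an ample combination, the prime divisors give exactly the valuations $w_P$, by \cite[Theorem~7.1 (2)]{AEK} and its proof. So the surface is isomorphic to $X$ in codimension one, hence isomorphic to $X$, and the second divisor is linearly equivalent to $D_2$. Thus $A$ does not satisfy the conditions of \cite[Theorem~8.6]{AEK}.
\end{Remark}

\section{Demazure construction for admissible rings}

We can now state and prove the two main theorems.

\begin{Theorem}\label{main}
Let $A$ be a $\bZ^n$-graded domain such that $A_\bmo=k$ is a field. The following are equivalent:
\begin{itemize}
\item[(I)] $A$ is admissible.
\item[(II)] $A\simeq R(X;D_1,\ldots,D_n)$ as a graded ring, for some normal projective variety $X$ over $k$ and some $\bQ$-divisors $D_i$.
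\item[(III)] The same holds with Cartier divisors $D_i$, and with $X$ smooth if $k$ has characteristic zero.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{fields}
Let $A$ be a full admissible graded domain, and let $L$ be a finitely generated extension field of $K=(A_{(0)})_\bmo$. The following are equivalent:
\begin{itemize}
\item[(I)] Some model $X$ of $L$ carries $\bQ$-divisors $D_i$ with $A=R(X;D_1,\ldots,D_n)$ inside $L[t^{\pm1}]$.
\item[(II)] There is a model of $L$ such that every model dominating it carries such divisors.
\item[(III)] $K$ is algebraically closed in $L$, and $\trdeg_KL\ge\epsilon(A)$.
\end{itemize}
In particular, $A$ is a multi-section ring on some normal projective variety of dimension $d$ if and only if $d\ge\trdeg_kA-n+\epsilon(A)$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{fields}]
Put $r=\trdeg_KL$. The implication (II) $\Rightarrow$ (I) is clear.

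We prove (III) $\Rightarrow$ (II). Take $B$ and $Y$ as in Lemma~\ref{model}. Let $s_1,\ldots,s_r$ be a transcendence basis of $L/K$, and let $X_0$ be the normalization of $Y\times(\bP^1)^r$ in $L$. We attach a weight $\omega_P\in\bZ^r$ to each $P\in\cP$.
\begin{itemize}
\item The vertical primes with a given $w_P$ receive the weights $(j,0,\ldots,0)$, for $j=0,1,2,\ldots$ in some order.
\item The horizontal primes receive the weights $(1,j,0,\ldots,0)$, for $j=1,2,\ldots$ in some order.
\end{itemize}
This is possible because $r\ge\epsilon(A)$. Almost all weights are zero. Define a valuation of $K(s_1,\ldots,s_r)$ by
\[
\sum_\mu f_\mu s^\mu\longmapsto\min_\mu\bigl(w_P(f_\mu)+\langle\omega_P,\mu\rangle\bigr),
\]
and choose an extension $\widetilde w_P$ of it to $L$. For vertical $P$, the residue field has transcendence degree $r$ over that of $w_P$. For horizontal $P$, it has transcendence degree $r-1$ over $K$. So the $\widetilde w_P$ are divisorial. They are pairwise inequivalent, as their values on $K$ and on the $s_i$ show.

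If $\omega_P=0$, the centre of $\widetilde w_P$ on $X_0$ is a prime divisor over $F_P\times(\bP^1)^r$. If $P$ is horizontal, the centre lies over $\{s_1=s_2=0\}$ and has codimension two. Hence there is a model dominating $X_0$ on which the centre of every $\widetilde w_P$ is a prime divisor. Let $X$ be any model dominating this one, and let $E_P\in H_1(X)$ be the centre of $\widetilde w_P$. The restriction of $\ord_{E_P}$ to $K$ is $m_Pw_P$ for some $m_P>0$, where we take $m_P=1$ for horizontal $P$.

We assign a linear form $\ell_E$ to each $E\in H_1(X)$.
\begin{itemize}
\item If $E=E_P$, put $\ell_E=m_P\ell_P$.
\item If $E$ is not an $E_P$ and $\ord_E$ is non-negative on $B$, put $\ell_E=0$.
\item There remain finitely many $E$, as $B$ is finitely generated. For these, the restriction of $\ord_E$ to $K$ is non-trivial, hence divisorial. Let $\ell_E$ be a form given by Corollary~\ref{bound}.
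\end{itemize}
Almost all $\ell_E$ are zero, so $D_\bma=\sum_E\ell_E(\bma)E$ is a $\bQ$-divisor depending linearly on $\bma$. Since $A\subset B[t^{\pm1}]$, in all three cases we have $\ord_Ef+\ell_E(\bma)\ge0$ for $ft^\bma\in A$. Thus $A\subset R(X;D_1,\ldots,D_n)$.

Conversely, let $g\in H^0(X,D_\bma)$. Let $E$ be the strict transform of a prime divisor of $X_0$ that dominates $Y$. Then $\ord_E$ is trivial on $K$ and $E$ is not an $E_P$, so $\ell_E=0$. By Remark~\ref{generic}, applied to $X_0\to Y$, we get $g\in K$. The conditions at the divisors $E_P$ now say that $gt^\bma\in A$, by \eqref{pieces}. This proves (II).

Next we prove (I) $\Rightarrow$ (III). Let $\mathcal{H}$ be the set of $F\in H_1(X)$ such that $\ord_F$ is trivial on $K$.

\begin{Claim}\label{horizontal}
Let $g\in L$ and $\bma\in\bZ^n$. If $\ord_Fg+\ell_F(\bma)\ge0$ for all $F\in\mathcal{H}$, then $g\in K$.
\end{Claim}

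Only finitely many $F$ satisfy $u_F(gt^\bma)<0$, and none of them lies in $\mathcal{H}$. For each of them, choose $f\in K^\times$ with $\ord_Ff>0$, and write $f=x/y$ with $x,y\in A$ homogeneous. Then $u_F(x)>u_F(y)\ge0$. Multiplying $gt^\bma$ by high powers of these elements $x$, we obtain an element of $R(X;D_1,\ldots,D_n)=A\subset K[t^{\pm1}]$. Hence $g\in K$, and the claim is proved.

\smallskip

If $g\in L^\times$ is algebraic over $K$, then $\ord_Fg=0$ for all $F\in\mathcal{H}$. So the claim with $\bma=\bmo$ shows that $K$ is algebraically closed in $L$.

Suppose $r=0$. Then $L=K$, and Proposition~\ref{necessary} says that each $A_P$ is some $V_F$. For this $F$ we have $w_P=\ord_F$, and $F$ determines $P$. So $\epsilon(A)=0$.

Suppose $r=1$, and assume that some $P$ is horizontal. Then $A_P=V_F\cap Q(A)$ with $F\in\mathcal{H}$. Let $\bma$ be the degree of a non-zero homogeneous element of $P$. Then $\ell_F(\bma)>0$, and $\ell_{F'}(\bma)\ge0$ for all $F'\in\mathcal{H}$. By the Riemann--Roch theorem for $L/K$, there is $g\in L$ having a pole at the place $\ord_F$ and at no other place. For $m\gg0$, the claim applies to $g$ and $m\bma$. It gives $g\in K$, a contradiction. So $\epsilon(A)\le1$. For $r\ge2$ there is nothing to prove.

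The last assertion follows from $\trdeg_kK=\trdeg_kA-n$, by taking $L$ purely transcendental over $K$ for the existence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{cartier} gives (II) $\Rightarrow$ (III), and Proposition~\ref{necessary} gives (III) $\Rightarrow$ (I).

Assume (I). After a change of basis, the group generated by the degrees of $A$ is $\Gamma=\bigoplus_{i\le m}\bZ d_i\bme_i$, with $m\le n$ and $d_i>0$. As a $\Gamma$-graded ring, $A$ is full. By Theorem~\ref{fields}, it equals $R(X';G_1,\ldots,G_m)$ for some $X'$ and $G_i$. Put
\[
X=X'\times(\bP^1)^m\times(\bP^1\times\bP^1)^{n-m}.
\]
For $i\le m$, let $D_i=(G_i+\divi s_i)/d_i$, where $s_i$ is the coordinate of the $i$-th factor $\bP^1$. For $i>m$, let $D_i$ be the pull-back of a divisor of bidegree $(1,-1)$ on the $(i-m)$-th factor $\bP^1\times\bP^1$. By the K\"unneth formula, $H^0(X,D_\bma)=0$ for $\bma\notin\Gamma$. For $\bma=\sum_ib_id_i\bme_i\in\Gamma$, it equals $H^0(X',\sum_ib_iG_i)\prod_is_i^{-b_i}$. Hence $A\simeq R(X;D_1,\ldots,D_n)$.
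\end{proof}

The dimension that suffices in general for $\bQ$-divisors also suffices for Cartier divisors.

\begin{Corollary}\label{sharp}
If $A$ is full and admissible, then (III) of Theorem~\ref{main} holds with $\dim X=\trdeg_kA-n+2$. If $\epsilon(A)=2$, no smaller dimension is possible.
\end{Corollary}

\begin{proof}
Let $P_1,\ldots,P_m$ be the horizontal primes. Let $A'$ be the ring defined as in \eqref{pieces}, using only the vertical primes. Then $A'_\bmo=k$. By Lemma~\ref{krull}, $A'$ satisfies (a) and (d) and has no horizontal prime. Let $y\ne0$ be a homogeneous element of $P_1\cdots P_m$. For each $\bma$, some power of $y$ multiplies $A'_\bma$ into $A$. So $A'$ satisfies (b) and (c).

Apply Theorem~\ref{fields} to $A'$ with $L=K(s)$, choosing a model that maps to a model $Y$ of $K$, and then apply Theorem~\ref{cartier}. We get $A'=R(X';D'_1,\ldots,D'_n)$ with Cartier divisors $D'_i$, where $X'\to Y$ has a two-dimensional generic fibre. Choose $m$ distinct closed points of this fibre outside the supports of the $D'_i$, and let $Z_1,\ldots,Z_m$ be their closures in $X'$. Let $\pi:X\to X'$ be a model, smooth in characteristic zero, on which the inverse image of each $Z_j$ is a Cartier divisor $E_j$. The forms $\ell_{P_j}$ take integer values, so
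\[
D_\bma=\pi^*D'_\bma+\sum_j\ell_{P_j}(\bma)E_j
\]
is Cartier. Since the $E_j$ are exceptional, $H^0(X,D_\bma)\subset H^0(X',D'_\bma)\subset K$. The first inclusion is an equality if all $\ell_{P_j}(\bma)\ge0$. If $\ell_{P_j}(\bma)<0$, take a component $E$ of $E_j$ dominating $Z_j$. Then $\coef_ED_\bma<0$ and $\ord_E$ is trivial on $K$, so $H^0(X,D_\bma)=0$. Thus $A=R(X;D_1,\ldots,D_n)$ by \eqref{pieces}. The last assertion is part of Theorem~\ref{fields}.
\end{proof}

\begin{Corollary}\label{hilbert}
Let $B$ be a Noetherian normal graded domain. Let $M$ be a field between $k$ and $Q(B)$ such that $A=B\cap M$ is a graded subring. Then $A$ is a multi-section ring of Cartier divisors on a normal projective variety. This applies to $B$ itself, and to the ring of invariants of any group of graded $k$-automorphisms of $B$.
\end{Corollary}

\begin{proof}
The ring $B$ is finitely generated over $k$ and has finite dimensional components, so $A$ satisfies (b) and (c). Lemma~\ref{krull}, applied to the localizations of $B$ at height one primes, gives (a) and (d).
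\end{proof}

\begin{Example}
All three values of $\epsilon$ occur. The ring $k[x,y]$ with its standard grading has $\epsilon=0$.

Let $k[x,y,z]$ have the degrees $(1,0)$, $(1,1)$, $(0,1)$. This ring is not covered by \cite[Theorem~8.9]{AEK}; see \cite[Example~8.11]{AEK}. Here $K=k(y/xz)$. No prime is horizontal, and both $(x)$ and $(z)$ give the pole of $y/xz$. So $\epsilon=1$, and the ring lives on a surface but on no curve.

For $k[x]$ with $\deg x=1$, the prime $(x)$ is horizontal and $\epsilon=2$. Again the least dimension is two.
\end{Example}

Finally, we show that none of (a)--(d) follows from the other three, even for $n=1$ and $k=\bC$. For (a), take $\bC[t^2,t^3]$. In the three examples below, $A$ is a Krull domain with field of fractions $\bC(x,y,t)$.

\begin{Example}
Condition (b) is needed. Let $X$ be the blow-up of $\bP^2$ at nine points of a smooth cubic, chosen so that the normal bundle of its strict transform $C$ is not torsion. Let $H$ be the pull-back of a line, and put $A=\bigoplus_mH^0(X\setminus C,mH)t^m$. Then $A_0=\bC$, since $h^0(X,rC)=1$ for all $r\ge0$. Conditions (a), (c) and (d) hold as in Proposition~\ref{necessary}. The Riemann--Roch theorem gives $h^0(X,H+rC)\ge3r+3$, so $A_1$ is infinite dimensional.
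\end{Example}

\begin{Example}
Condition (c) is needed. This example is a Krull analogue of Maclean's algebra defined by an infinite divisor \cite{Mac}. For $i\ge1$, put $N_i=2^{i+1}$. Choose complex numbers $y_{ij}$, $1\le j\le N_i$, which are all algebraically independent over $\bQ$. Put $p_{ij}=(i,y_{ij})\in\bC^2$, and let $\ord_{p_{ij}}$ be the order of vanishing at this point. The coefficients of a non-zero polynomial generate a field of finite transcendence degree over $\bQ$. So it vanishes at only finitely many $p_{ij}$. Let $A_m$ consist of the elements $ft^m$ with
\[
f\in\bC[x,y]\bigl[(x-i)^{-1}\mid i\ge1\bigr],\qquad \deg f\le m,\qquad \ord_{p_{ij}}f\ge0\text{ for all }i,j .
\]
By Lemma~\ref{krull}, $A=\bigoplus_mA_m$ satisfies (a) and (d). It contains $t$, $xt$ and $yt$.

Let $0\ne ft^m\in A$. Write $f=g/\prod_i(x-i)^{n_i}$ in lowest terms, and put $\nu=\sum_in_i$. If $n_i>0$, the non-zero polynomial $g(i,y)$ vanishes to order at least $n_i$ at each $y_{ij}$. So $N_in_i\le\deg g\le m+\nu$ for every $i$. Since $\sum_i1/N_i=1/2$, we obtain $\nu\le m$ and $N_in_i\le2m$. The denominators in each degree are thus bounded. Hence $A_0=\bC$ and (b) holds.

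However, $\prod_j(y-y_{ij})/(x-i)$ occurs in degree $N_i-1$ for every $i$. These functions have poles along infinitely many lines. So $A$ is not contained in $B[t^{\pm1}]$ for any finitely generated $B\subset\bC(x,y)$. By Lemma~\ref{model}, (c) fails.
\end{Example}

\begin{Example}
Condition (d) is needed. For $f\in\bC(x,y)$, let $u(f)$ be the order at $x=0$ of $f(x,e^x-1)$. This is a discrete valuation with residue field $\bC$, so it is not divisorial. Extend it to $\bC(x,y,t)$ by $v(\sum f_mt^m)=\min_m(u(f_m)-m)$, and put
\[
A=\{h\in\bC[t,xt,yt]\mid v(h)\ge0\}.
\]
Then $A$ satisfies (a), (b) and (c). It contains $xt$, $yt$ and $(y-x)t^2$, so $Q(A)=\bC(x,y,t)$. Since $t\notin A$, Lemma~\ref{krull} shows that the valuation ring of $v$ is $A_P$ for some height one prime $P$. This prime is homogeneous. The restriction $u$ of $v$ is neither trivial nor divisorial, so $v$ is not divisorial and (d) fails at $P$.
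\end{Example}

\end{document}
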